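\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\reach}{\operatorname{reach}}

\title{Fully-dynamic Network Unreliability in Subpolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a fully-dynamic approximation scheme for network unreliability, the probability $u$ that a graph disconnects when its edges fail independently. For arbitrary failure probabilities, it maintains a $(1\pm\eps)$-approximation of $u$ in $n^{o(1)}$ amortized randomized update time whenever $\eps\ge n^{-o(1)}$ and $u\ge 2^{-n^{o(1)}}$. The previous options were to rerun a static algorithm, such as the almost-linear one of Cen, Li, and Panigrahi~(STOC 2025), or to maintain about $1/u$ random samples of the graph.

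The main tool is a deterministic data structure that counts near-minimum cuts. We combine it with a proof that, if $u\le n^{-\delta}$, then only cuts within a factor $O(1/\delta^2)$ of the minimum contribute to $u$ significantly.
\end{abstract}

\section{Introduction}

We study the network unreliability problem: given an undirected graph in which each edge $e$ fails independently with probability $p_e$, estimate the probability $u$ that the surviving graph is disconnected. This is the basic measure of how well a network withstands random failures. Computing it exactly is \#P-hard~\cite{PB83}, and the first fully polynomial randomized approximation scheme is due to Karger~\cite{Kar99a}. A long sequence of faster algorithms followed, including~\cite{HS18,Kar20,CHLP24}, until Cen, Li, and Panigrahi~\cite{CLP25} reached $m^{1+o(1)}\eps^{-O(1)}$ time for a common failure probability.

Nothing comparable is known for a network whose links are added and removed over time. We are aware of only two ways to follow $u$ through such updates. One can recompute it after every update, which takes at least linear time. Or one can keep $\tilde O(1/(u\eps^2))$ random samples of the graph in dynamic connectivity structures~\cite{HLT01}, which is slow precisely when the network is reliable. Already for $u=1/n$, neither is sublinear in $n$. The worst-case counterpart of $u$, the minimum cut, is far better understood. Following Thorup~\cite{Tho07}, subpolynomial update time was obtained for approximate minimum cut~\cite{EHL25} and for exact minimum cut in growing ranges of cut-sizes~\cite{JST24,EHL26}, most recently for all sizes up to $n^{o(1)}$~\cite{EHLZ26}. This does not suffice for unreliability. The minimum cut determines $u$ only up to a factor of about $n^2$, as the cycle shows, since $u$ also depends on the \emph{number} of small cuts.

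In this paper we give what is, to our knowledge, the first dynamic approximation scheme for unreliability with sublinear update time in the reliable regime. Its update time is in fact subpolynomial.

\textbf{Our main result and its ingredients.} The algorithm has a relative error $\eps$ and an additive error $e^{-L}$, and its update time is polynomial in $1/\eps$ and $L$.

\begin{theorem}[Fully Dynamic Unreliability]\label{thm:main}
For every constant $\gamma>0$ there is a constant $C_\gamma$ with the following property. Let $G$ be a fully dynamic graph with $n$ vertices, at most $m\ge n$ edges at any time, and arbitrary edge failure probabilities. Let $\eps\in(0,1/2]$ and $L\ge1$. There is a randomized algorithm that, after each update, outputs a number $\hat u$ such that
\[
|\hat u-u|\le \eps u+e^{-L}
\]
with high probability against an oblivious adversary. It processes the initial graph and $U$ updates in $O((m+U)t)$ time, where $t=n^\gamma(L/\eps)^{C_\gamma}$. If $L/\eps=n^{o(1)}$, one can take $t=n^{o(1)}$.
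\end{theorem}

Taking $L=\ln(1/(\eps u_0))$ gives a $(1\pm2\eps)$-approximation at all times at which $u\ge u_0$. In particular, the update time is $n^{o(1)}$ for every $u_0\ge2^{-n^{o(1)}}$.

The proof has two ingredients. The first says which cuts matter. Give each edge the weight $w_e=\ln(1/p_e)$, so that all edges of a cut $S$ fail with probability $e^{-w(S)}$. Let $\lambda$ be the minimum weight of a cut, and let $z(\Lambda)$ be the sum of $e^{-w(S)}$ over all cuts with $w(S)\le\Lambda$.

\begin{theorem}[Near-Minimum Cuts Suffice]\label{thm:fewcuts}
There is an absolute constant $C_0$ such that, for every integer $\alpha\ge36$ and every $\eps\in(0,1/2]$, if
\[
u\le\theta(\alpha,\eps):=\frac{(\eps/\alpha)^{C_0\alpha^2}}{n^{6/\sqrt\alpha}\,\ln^2(2n)},
\]
then $(1-\eps)u\le z(\alpha\lambda)\le z(8\alpha\lambda)\le(1+\eps)u$.
\end{theorem}

Karger~\cite{Kar20} proved that the sum over \emph{all} cuts approximates $u$ below a similar threshold (see also~\cite{CHLP24}). We need the truncation at $O(\alpha\lambda)$ as well, and give a self-contained proof.

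The second ingredient maintains such sums. A \emph{bond} is a cut both of whose sides are connected. Throughout, $g$ denotes a fixed function of the form $m^{o(1)}$.

\begin{theorem}[Counting Small Cuts]\label{thm:count}
Let $\alpha\ge2$, $\lmin\ge1$ and $1\le h\le\log_2m$ be integers, and let $c=\alpha\lmin$. Let $H$ be a multigraph that changes by batches of edge insertions and deletions. Assume that initially and after each batch, $H$ has at most $m$ edges and is $\lmin$-edge-connected. There is a deterministic algorithm that maintains integers $a_1,\dots,a_c$ with
\[
\#\{\text{bonds of size }j\}\le a_j\le\#\{\text{cuts of size }j\}.
\]
It processes the initial graph and $U$ edge updates in time $(m+U)\cdot m^{O(\alpha/h)}(gc)^{\alpha^{O(h)}}$.
\end{theorem}

Cuts of size less than twice the minimum are bonds, so their counts are exact. The smallest $j$ with $a_j>0$ is the size of the minimum cut, provided this size is at most $c$.

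\paragraph{A note on the dependence on $L$.} We do not obtain a purely relative guarantee in subpolynomial time for arbitrarily small $u$. Such a guarantee would include exact dynamic minimum cut for all cut-sizes, because for the common failure probability $n^{-6}$ a $(1\pm\frac12)$-approximation of $u$ reveals the edge connectivity (see~\eqref{eq:coarse}). For a constant failure probability, our range $u\ge2^{-n^{o(1)}}$ corresponds to edge connectivity $n^{o(1)}$. This is the range in which the minimum cut itself is known to admit subpolynomial update time~\cite{EHLZ26}.

\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and lists the results we use, and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:fewcuts} proves Theorem~\ref{thm:fewcuts}. Sections~\ref{sec:enum} to~\ref{sec:contract} build one level of the counting structure: cut enumeration, the cluster decomposition, and the contraction step. Section~\ref{sec:hierarchy} stacks the levels to prove Theorem~\ref{thm:count}, and Section~\ref{sec:dynamic} proves Theorem~\ref{thm:main}.

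\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Definition.} The graph $G$ is simple and has a fixed set of $n\ge2$ vertices; parallel edges can be merged by multiplying their failure probabilities. An update deletes an edge, or inserts an edge together with its probability $p_e\in(0,1)$. Changing a probability counts as two updates. We assume constant-time arithmetic on probabilities and weights, including logarithms and exponentials. All other graphs in the paper may have parallel edges.

\paragraph{Definitions and Notations.} A \emph{cut} is an unordered partition of the vertices into two nonempty sides, and we name it by either side. For a vertex set $S$, we write $\delta(S)$ for the set of edges leaving $S$, $\partial S=|\delta(S)|$ for its size, and $w(S)$ for its weight. A graph is \emph{$k$-edge-connected} if every cut has size at least $k$; a single vertex qualifies. The volume $\vol(S)$ is the sum of the degrees in $S$. A graph is a \emph{$\phi$-expander} if every cut has at least $\phi$ times as many edges as the smaller of the volumes of its sides. We write $x^+=\max\{x,0\}$ and $\|X\|_j=(\E|X|^j)^{1/j}$.

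\paragraph{Known results.}

\begin{theorem}[Cut Counting~\cite{KS96}]\label{thm:ks}
If all cuts of a weighted graph with $n$ vertices have weight at least $\lambda>0$, then for every integer $j\ge1$ at most $n^{2j}$ cuts have weight at most $j\lambda$.
\end{theorem}

A union bound over the cuts of weight in $[j\lambda,(j+1)\lambda)$, for $j\ge1$, gives the second of the bounds
\begin{equation}\label{eq:coarse}
u\ge e^{-\lambda},\qquad\text{and}\qquad u\le2n^4e^{-\lambda}\ \text{ if }e^\lambda\ge2n^2 .
\end{equation}

\begin{theorem}[Cut Sampling~\cite{Kar99b}]\label{thm:sampling}
Let $\xi\in(0,1)$, and let $H$ be a random multigraph on $n$ vertices whose edges are present independently. If every cut has expected size at least $C\xi^{-2}\ln n$ for a large enough constant $C$, then with high probability the size of every cut is within a factor $1\pm\xi$ of its expectation.
\end{theorem}

The next statement is the theorem of Nash-Williams and Tutte, applied after doubling every edge.

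\begin{theorem}[\cite{NW61,Tut61}]\label{thm:nw}
A $k$-edge-connected graph has $k$ spanning trees such that every edge is in at most two of them.
\end{theorem}

A \emph{greedy forest packing} is a sequence of spanning forests, each of which is a minimum spanning forest when an edge costs the number of earlier forests that contain it. The following result is from~\cite{TK00}; see~\cite[Section~4]{EHL26} for disconnected graphs.

\begin{theorem}\label{thm:greedy}
A greedy forest packing with $q$ forests can be maintained deterministically in $\tilde O(q^2)$ amortized time per edge update.
\end{theorem}

Finally, we use the deterministic version of the main theorem of Hua, Kyng, Probst Gutenberg, and Wu, with its parameter $\phi$ rescaled. It matters to us that its bound on the number of removed edges does not grow with the number of deletions.

\begin{theorem}[Decremental Expander Decomposition~\cite{HKPW23}]\label{thm:expander}
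Let $\phi\in(0,1)$. For a multigraph with at most $M$ edges undergoing any sequence of edge deletions, one can deterministically maintain a partition of the vertices that is only ever refined, and in which every part induces a $\phi$-expander. At most $\phi M^{1+o(1)}$ edges ever join different parts. The total time is $M^{1+o(1)}/\phi^2$.
\end{theorem}

\paragraph{Choice of parameter values.} We choose $g=m^{o(1)}$ large enough to bound the $M^{o(1)}$ factors of Theorem~\ref{thm:expander} for all $M\le m^2$, as well as the polylogarithmic factors of our data structures. In Sections~\ref{sec:enum} to~\ref{sec:hierarchy}, the parameters $\alpha$, $\lmin$ and $c=\alpha\lmin$ are those of Theorem~\ref{thm:count}, and $k=\lceil\lmin/4\rceil$. Thus $c/k\le4\alpha$ and $k-1<\lmin/4$.

\section{Technical Overview}\label{sec:overview}

\subsection{Overview of earlier approaches}

Karger's scheme~\cite{Kar99a} samples the graph when $u$ is large, and otherwise restricts attention to near-minimum cuts. We keep this case distinction. His argument for ignoring the larger cuts needs $e^{-\lambda}\le n^{-2-\Omega(1)}$, whereas we can afford sampling only for $u\ge n^{-o(1)}$. Fast static algorithms bridge this gap with recursive random contraction~\cite{Kar20,CHLP24,CLP25}. There, a single edge update can reach polynomially many subproblems.

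Dynamic algorithms for small cuts~\cite{GRST21,JS21,JST24,EHL25,EHL26} decompose the graph into expanders, shrink each expander, and recurse. A small cut can separate only a set of small volume from an expander. These algorithms preserve one representative for many such cuts, which is enough to find a minimum but destroys the count. On a cycle, for example, contracting paths of length $1/\phi$ divides the number of minimum cuts by about $\phi^{-2}$.

\subsection{Our techniques}

\paragraph{Which cuts matter.} Let the edges arrive at random times, so that the surviving graph is the graph at time $1$. Suppose that many components exist shortly before time $1$. If their average degree is low, many of them are still isolated at time $1$. If it is high, the number of components is falling quickly, and it was much larger a little earlier. Together these facts give a differential inequality. It shows that if $u\le n^{-\delta}$, then the graph is nearly connected at time $1-\Omega(\delta^2)$. From there, Theorem~\ref{thm:ks} applies with the number of components in place of $n$.

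\paragraph{Counting without losing cuts.} We shrink the graph in two ways. A set with a small boundary becomes one node with a \emph{table}, which counts the ways a cut can pass through it. This is the idea behind protrusion replacement~\cite{BFLPST16} and recursive understanding~\cite{CCHPP16}, and it loses nothing. What remains of an expander, its \emph{core}, is contracted. We make sure that every small bond that splits a core is local, and we count those bonds directly.

Three things are needed for this. First, tables must be small and local cuts easy to list. For this we split the expanders along locally found cuts until they are well connected, and we search along the trees of a greedy forest packing. Both techniques are from El-Hayek, Henzinger, and Li~\cite{EHL26}, and we extend the search to nodes with tables. Second, no local cut may carry many intercluster edges, which we enforce by a variant of the boundary-sparse splitting of~\cite{HLRW24}. Third, all local cuts that reach an intercluster edge must be kept out of the core. There can be $\phi^{-\Theta(\alpha)}$ of them per edge, far more than the factor $1/\phi$ by which a level should shrink the graph. The key step is a covering lemma: the union of all small connected cuts through a node is already the union of a few of them, and the number needed does not depend on $\phi$. This union therefore has a small boundary and can be stored in tables.

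\section{Unreliability and Near-Minimum Cuts}\label{sec:fewcuts}

In this section, we prove Theorem~\ref{thm:fewcuts}. As in~\cite{EGL91}, each edge $e$ arrives at an independent exponential time of rate $w_e$. The edges that have arrived by time $1$ are distributed as the surviving edges. A cut \emph{fails at time $t$} if none of its edges has arrived by then.

Let $N_t$ be the number of components at time $t$, let $X_t=N_t-1$, and let $r_t$ be the total weight of the edges between different components. Put $M_j(t)=\E X_t^j$ and $f=M_1$. Components merge at rate $r_t$, so
\begin{equation}\label{eq:derivative}
-M_j'(t)=\E\big[r_t\,(X_t^j-(X_t-1)^j)\big].
\end{equation}
Both $r_t$ and $X_t$ are nonincreasing in $t$, and $r_t=0$ when $X_t=0$. Hence $M_j$ is nonincreasing and convex.

\subsection{The number of components}

The convexity step in the next proof is similar to the lower bound by degree cuts in~\cite{CLP25}.

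\begin{lemma}\label{lem:holder}
For $0\le s<t$ we have $f(s)\le2f(t)\,(n/f(t))^{\sqrt{1-s/t}}$.
\end{lemma}

\begin{proof}
Suppose that $N_s\ge2$. A component $B$ at time $s$ is still a component at time $t$ with probability $e^{-(t-s)w(B)}$. The number of components for which this happens is at most $2X_t$. The weights $w(B)$ sum to $2r_s$, and $\E r_s=-f'(s)$. Let $a=\E[N_s\mathbf 1_{N_s\ge2}]\ge f(s)$. Jensen's inequality, applied over both the outcome and the component, gives
\[
2f(t)\ge a\exp\Big(\frac{2(t-s)f'(s)}{a}\Big)\ge f(s)\exp\Big(\frac{2(t-s)f'(s)}{f(s)}\Big).
\]
For $v(s)=\ln(f(s)/(2f(t)))$ this reads $v(s)+2(t-s)v'(s)\le0$. So $v(s)/\sqrt{t-s}$ is nonincreasing on $[0,t)$. The claim follows from $v(0)\le\ln(n/f(t))$.
\end{proof}

\begin{lemma}\label{lem:moments}
For every integer $j\ge2$ and $0<\beta\le t\le1$,
\[
M_j(t)\le f(t)M_{j-1}(t)+\frac{j}{2\beta}M_{j-1}(t-\beta).
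\]
Consequently, if $0<\eta\le1/2$ and $f(1-2\eta)\le1$, then $\|X_{1-\eta}\|_j\le j^2/\eta$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
Write $X=X_t$ and $i=j/2$. Adding an absent edge changes $X$ only if the edge joins two components, and edge $e$ is present with probability at most $w_e$. The Efron--Stein inequality~\cite{ES81} therefore gives
\[
\operatorname{Var}(X^i)\le\E\big[r_t\,(X^i-(X-1)^i)^2\big],
\]
where outcomes with $X=0$ contribute nothing. For $X\ge1$,
\[
(X^i-(X-1)^i)^2\le iX^{i-1}(X^i-(X-1)^i)\le i\,(X^{j-1}-(X-1)^{j-1}).
\]
By~\eqref{eq:derivative} and convexity, $\operatorname{Var}(X^i)\le-iM_{j-1}'(t)\le iM_{j-1}(t-\beta)/\beta$. Also $(\E X^i)^2\le f(t)M_{j-1}(t)$ by Cauchy--Schwarz. Adding the two bounds proves the first claim.

For the second, take $\beta=\eta/j$. For $2\le l\le j$ and $1-2\eta+\beta\le t\le1$, the first claim gives $M_l(t)\le(j/\beta)M_{l-1}(t-\beta)$. Applying this $j-1$ times from $t=1-\eta$ yields $M_j(1-\eta)\le(j^2/\eta)^{j-1}$.
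\end{proof}

\subsection{Proof of Theorem~\ref{thm:fewcuts}}

Since $u<1$, the graph is connected. By~\eqref{eq:coarse}, $\lambda\ge C_0\alpha^2\ln(\alpha/\eps)$. Let $\eta=4/\alpha$ and $\zeta=3/\sqrt\alpha\le1/2$.

\paragraph{Few components at time $1-\eta$.} We first show that $f(1)\le f_0:=n^{-2\zeta}/4$. Suppose not, and let $a=2\ln(2n)$. Then $\ln(n/f(1))\le a$, so Lemma~\ref{lem:holder} gives $f(1-a^{-2})\le6f(1)$. By Lemma~\ref{lem:moments}, $M_2(1)\le f(1)^2+6a^2f(1)$. The second moment method gives
\[
u=\Prob(X_1>0)\ge\frac{f(1)^2}{M_2(1)}\ge\frac{f(1)}{f(1)+6a^2}\ge\frac{f_0}{7a^2}>\theta(\alpha,\eps),
\]
a contradiction. As $\sqrt{2\eta}\le\zeta$, Lemma~\ref{lem:holder} now gives $f(1-2\eta)\le2f(1)^{1/2}n^\zeta\le1$. Writing $N=N_{1-\eta}$, we conclude from Lemma~\ref{lem:moments} that
\begin{equation}\label{eq:norm}
\|N\|_j\le\alpha j^2\qquad\text{for every integer }j\ge1 .
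\end{equation}
The cuts that fail at time $1-\eta$ are the cuts of the graph obtained by contracting the $N$ components. All of them have weight at least $\lambda$, so Theorem~\ref{thm:ks} applies to them with $N$ in place of $n$.

\paragraph{Large cuts rarely fail.} Let $n_0=e^{\lambda/(2\alpha)}$. For large $C_0$, \eqref{eq:norm} gives $\|N\|_{8\alpha}\le64\alpha^3\le\sqrt{n_0}$. By Markov's inequality, $\Prob(N>n_0)\le n_0^{-4\alpha}=e^{-2\lambda}$.

Condition on the state at time $1-\eta$, and suppose $N\le n_0$. For $j\ge\alpha$, at most $n_0^{4j}=e^{2\lambda j/\alpha}$ failed cuts have weight in $(j\lambda,(j+1)\lambda]$. Each still fails at time $1$ with probability at most $e^{-4\lambda j/\alpha}$. The sum over $j\ge\alpha$ is at most $2e^{-2\lambda}$. Hence $u\le z(\alpha\lambda)+3e^{-2\lambda}$, and $3e^{-2\lambda}\le3u^2\le\eps u$. This is the first inequality of the theorem.

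\paragraph{Two small cuts rarely fail together.} Here we bound the number of failed cuts conditioned on one failure, as in~\cite{HS18,Kar20}. Let $F$ be the number of cuts of weight at most $8\alpha\lambda$ that fail at time $1-\eta$, so that $F\le N^{16\alpha}$. With $j=8\alpha^2$, \eqref{eq:norm} gives $\|F\|_j\le\alpha^{O(\alpha)}$. For a cut $S$ of weight at most $8\alpha\lambda$, let $\mathcal E_S$ be the event that it fails at time $1-\eta$. H\"older's inequality gives
\[
\E[F\mid\mathcal E_S]\le\|F\|_j\,\Prob(\mathcal E_S)^{-1/j}\le\alpha^{O(\alpha)}e^{\lambda/\alpha}.
\]
Let $S'$ be another cut with $w(S)\le w(S')\le8\alpha\lambda$. The symmetric difference of $\delta(S)$ and $\delta(S')$ is the edge set of a cut, and at least half of its weight lies in $\delta(S')$. So $\delta(S')\setminus\delta(S)$ has weight at least $\lambda/2$, and
\[
\Prob(S\text{ and }S'\text{ fail at time }1)\le e^{-w(S)}\,e^{-\eta\lambda/2}\,\Prob(\mathcal E_{S'}\mid\mathcal E_S).
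\]
The sum over all such pairs is at most $z(8\alpha\lambda)\,\alpha^{O(\alpha)}e^{-\lambda/\alpha}$, which is at most $z(8\alpha\lambda)\,\eps/2$ for large $C_0$. By inclusion--exclusion, $u\ge(1-\eps/2)z(8\alpha\lambda)$. This gives the last inequality of the theorem.\qed

\section{Enumerating Cuts in a Network}\label{sec:enum}

In this section, we define the objects stored on each level of the hierarchy, show how to list their small cuts, and prove the covering lemma.

\begin{definition}[Network]
Let $\Delta\ge c$ be an integer. A \emph{$\Delta$-network} is a $\lmin$-edge-connected multigraph $H$ with a partition of its vertices into \emph{nodes}. Each node either is a single vertex, or induces a $k$-edge-connected subgraph and has at most $\Delta$ edges leaving it. The \emph{quotient} $Q$ is obtained by contracting the nodes and dropping loops.

The \emph{ports} of a node are the ends at that node of the edges of $Q$. A vertex set $S$ \emph{labels} a port with $1$ if the corresponding vertex of $H$ is in $S$, and with $0$ otherwise. It \emph{crosses} a node $x$ if $\emptyset\ne S\cap x\ne x$. The \emph{table} of $x$ stores, for each labeling of its ports, a polynomial in $y$ of degree at most $c$. Its coefficient of $y^j$ is the number of nonempty proper subsets of $x$ that have this labeling and $j$ edges to the rest of $x$. Only nonzero polynomials are stored.
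\end{definition}

Our algorithms see only $Q$ and the tables. The table of a single vertex is empty, and the other tables are small by the following consequence of Karger's tree packing argument~\cite{Kar00}.

\begin{lemma}\label{lem:traces}
Let $X$ be a nonempty set of vertices in a $k$-edge-connected graph. The sets $S$ with $\partial S\le c$ have at most $2k(2|X|)^{8\alpha}$ different intersections with $X$.
\end{lemma}

\begin{proof}
One of the $k$ trees of Theorem~\ref{thm:nw} contains at most $2c/k\le8\alpha$ edges of $\delta(S)$. The smallest subtree containing $X$ splits into fewer than $2|X|$ paths whose inner vertices have degree two and are not in $X$. The set $S\cap X$ is determined by the tree, the side of one vertex of $X$, and the at most $8\alpha$ paths that contain an odd number of edges of $\delta(S)$.
\end{proof}

So each table has $\Delta^{O(\alpha)}$ entries. Applied with $X$ equal to all vertices, the lemma also shows that all our counts have $O(\alpha\log m)$ bits.

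For the rest of this section, $P$ is a $k$-edge-connected subgraph of $Q$. Let $H_P$ be the subgraph of $H$ formed by the nodes of $P$, the edges inside them, and the edges of $P$. It is $k$-edge-connected, since each of its cuts either crosses a node or is a cut of $P$.

\begin{definition}[Small Sets]
A set $S$ of vertices of $H_P$ is \emph{small in $P$} if at most $c$ edges of $H_P$ leave it. Its \emph{support} $\supp(S)$ is the set of nodes that it meets. Its \emph{signature} consists of its support, the nodes it crosses, and the labels of all ports of those nodes.

Join two nodes of $\supp(S)$ if an edge of $P$ between them has both ends in $S$. The connected components of this graph divide $S$ into its \emph{components}. The set $S$ is \emph{linked} if it has exactly one component.
\end{definition}

No edge of $H_P$ joins two components, so the components of a small set are small. A small set crosses at most $c/k\le4\alpha$ nodes. An edge of $P$ that leaves $\supp(S)$ is in $\delta(S)$ or is incident to a crossed node. So the number of such edges is at most
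\[
D:=5\alpha\Delta .
\]
The signature determines whether $S$ is linked. It also determines the generating polynomial, by number of leaving edges, of all small sets with that signature. This is the product of the table entries of the crossed nodes and a factor $y$ for each edge of $P$ with two different labels, truncated at degree $c$. To \emph{list} a family of small sets means to output their distinct signatures with these polynomials.

\subsection{Listing small sets}

Let $M\ge2$ bound the number of edges of $P$, and take a greedy packing of $q=k\lceil\log_2M\rceil$ spanning trees of $P$.

\begin{lemma}\label{lem:packing}
Every set of at most $c$ edges of $P$ has at most $16\alpha$ edges in some tree of the packing.
\end{lemma}

\begin{proof}
Give each edge the weight $2^{\mathrm{load}}$, where its load is the number of trees so far that contain it. The next tree has minimum weight. By Theorem~\ref{thm:nw}, it has at most a fraction $2/k$ of the total weight. So the final total weight is at most $M(1+2/k)^q\le2^{4q/k}$, and every load is at most $4q/k$. On average, a tree contains at most $4c/k\le16\alpha$ of the given edges.
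\end{proof}

\begin{lemma}\label{lem:static}
If $P$ has at most $\nu\ge2$ edges, all its small sets can be listed in $g\,\nu^{O(\alpha)}\Delta^{O(\alpha^2)}$ time.
\end{lemma}

\begin{proof}
Compute the packing. Try every tree $T$ in it, every choice of at most $4\alpha$ crossed nodes with one table entry each, and every choice of at most $16\alpha$ cut edges of $T$. If no node is crossed, also try both sides for one node. Propagating the labels along $T$ determines at most one signature for each choice. By Lemma~\ref{lem:packing}, every small set is found.
\end{proof}

The next lemma adapts the deterministic LocalKCut of~\cite{EHL26}, which derandomizes~\cite{NS23}, to networks. We use plain branching in place of color coding.

\begin{lemma}\label{lem:local}
Given the packing, a node $x$ and $\tau\ge2$, one can list in $g\,\tau^{O(\alpha)}\Delta^{O(\alpha^2)}$ time all linked small sets whose support contains $x$ and has volume at most $\tau$ in $P$.
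\end{lemma}

\begin{proof}
Fix such a set $S$ and a tree $T$ of the packing with at most $16\alpha$ edges in $\delta(S)$. We explore $\supp(S)$ from $x$ with the help of advice. When a node is explored, all its ports get label $1$, unless the advice says that it is crossed and names a table entry. We then consider each edge of $T$ that has label $1$ at an explored node and leads to an unexplored node. We follow it, unless the advice says that it is cut. When no such edge is left, the advice either stops the search or names an edge, with both ends in $S$, that leads to an unexplored node. We call this a jump. As $S$ is linked, the whole support is explored.

Consider the forest on $\supp(S)$ formed by the edges of $T$ with both ends in $S$. Each jump enters a new tree of this forest. If there are several trees, then an edge of $T$ leaves each of them. So each of them contains a crossed node, or the end in $S$ of an edge of $T\cap\delta(S)$. Hence there are at most $20\alpha$ jumps.

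The search has $O(\tau)$ steps. The advice consists of $O(\alpha)$ steps or edges, each with $O(\tau)$ possibilities, and at most $4\alpha$ table entries. We try all trees and all advice, stop a search when its volume would exceed $\tau$, and keep the valid signatures.
\end{proof}

\subsection{The covering lemma}

The next lemma plays the role that the bound on important separators~\cite{Mar06} plays in parameterized algorithms. The edge connectivity makes our bound polynomial in $c$ for fixed $\alpha$.

\begin{lemma}[Covering]\label{lem:cover}
There is a number $\kappa=\Delta^{O(\alpha^2)}$ with the following property. Let $\mathcal R$ be any family of linked small sets in $P$ whose supports all contain a node $x$. Then $\mathcal R$ has at most $\kappa$ members whose supports cover the supports of all members.
\end{lemma}

\begin{proof}
We may assume that $\mathcal R\ne\emptyset$. We work in $H_P$, identify a set of nodes with its set of vertices, and fix the $k$ trees of Theorem~\ref{thm:nw} in $H_P$. For a union $W$ of nodes, let $\mathcal N(W)$ be the set of vertices outside $W$ with a neighbor in $W$. Given $W$ and a tree $T$, let $\reach(S)$ be the set of vertices reachable from $S\cap\mathcal N(W)$ in $T[S\setminus W]$. For each set $Z$ that occurs as $S\cap\mathcal N(W)$ with $S\in\mathcal R$, fix a \emph{representative} of $(W,T,Z)$. This is a member of $\mathcal R$ that meets $\mathcal N(W)$ in $Z$ and whose reach is inclusion-maximal among such members.

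Let $W_0$ be the support of one fixed member. For $S\in\mathcal R$, choose a tree $T$ with at most $8\alpha$ edges in $\delta(S)$. Then $T[S]$ has at most $8\alpha$ connected components. Define $W_{j+1}=W_j\cup\supp(S_j)$, where $S_j$ is the representative of $(W_j,T,Z_j)$ for $Z_j=S\cap\mathcal N(W_j)$. We claim that $S\subseteq W_{16\alpha}$.

Suppose that $S\not\subseteq W_j$. Since $S$ is linked and meets $W_j$, the set $Z_j$ is nonempty. By the maximality of $\reach(S_j)$, there are two cases.
\begin{enumerate}[noitemsep]
\item $\reach(S_j)\not\subseteq\reach(S)$. Then some path in $T[S_j\setminus W_j]$ starts in $Z_j$ and leaves $S$. So some edge of $T\cap\delta(S)$ has both ends in $W_{j+1}\setminus W_j$.
\item $\reach(S_j)=\reach(S)$. Let $B$ be the connected component of $T[S]$ that contains some vertex $z\in Z_j$. If $B$ is disjoint from $W_j$, it is reachable from $z$. Otherwise, every connected component of $T[B\setminus W_j]$ has a neighbor in $W_j$, and so it contains a vertex of $Z_j$. Either way $B\setminus W_j\subseteq\reach(S)\subseteq S_j$. Thus $B\subseteq W_{j+1}$, while $B\not\subseteq W_j$.
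\end{enumerate}
Each case occurs at most $8\alpha$ times, which proves the claim.

It remains to count the representatives used, over all $S\in\mathcal R$. The sequence $S_0,S_1,\dots$ is determined by $T$ and the sequence $Z_0,Z_1,\dots$. We have $|\mathcal N(W_j)|\le(j+1)D$. By Lemma~\ref{lem:traces}, for given $W_j$ there are $D^{O(\alpha)}$ possible sets $Z_j$. So $k\cdot D^{O(\alpha^2)}=\Delta^{O(\alpha^2)}$ members are used in total.
\end{proof}

\section{The Cluster Decomposition}\label{sec:clusters}

In this section, we maintain a decomposition of a dynamic network into clusters. The network changes by batches of \emph{operations}. An operation inserts or deletes an edge of $Q$, inserts or deletes an isolated node, or replaces a table. After each batch, $Q$ and the tables describe a $\Delta$-network, and $Q$ has at most $M\le m^2$ edges. Let $1/\phi\ge2$ be an integer with $\phi M\ge1$. We consider one \emph{phase}, which consists of an initial network and batches with at most $\phi M$ operations in total.

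Each edge of $Q$ is \emph{internal} or \emph{external}. Initially all edges are internal. Inserted edges are external, and an external edge never becomes internal. A \emph{cluster} is a connected component of the graph of internal edges; it contains no external edges. For a set $A$ of nodes, $\vol(A)$ and $\ext(A)$ count the ends in $A$ of internal and of external edges, respectively. Put
\[
\mu(A)=\vol(A)+\ext(A)/\phi,\qquad\tau=20D/\phi,\qquad\Gamma=(g\Delta)^{O(\alpha^3)}\phi^{-O(\alpha)} .
\]
The last quantity will bound the time of each local computation. A vertex set $S$ is \emph{light} if $\mu(\supp(S))\le\tau$. A \emph{patch} is a light, linked, small set in a cluster. A node is \emph{touched} at the start of the phase, when it is involved in an operation, and when one of its edges becomes external.

\begin{theorem}[Cluster Decomposition]\label{thm:clusters}
In total time $M\Gamma$ per phase, one can maintain the external edges so that initially and after each batch:
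\begin{enumerate}[label=(\roman*),noitemsep]
\item every cluster is $k$-edge-connected;
\item for every cluster $C$ and every set $S$ that is small in $C$, either all components of $S$ are patches, or all components of $V(H_C)\setminus S$ are patches.
\end{enumerate}
Only $O(g\phi M)$ edges are ever external during the phase.
\end{theorem}

\subsection{Description of the algorithm}

We run Theorem~\ref{thm:expander} on the initial quotient, and pass to it as a deletion every edge that stops being internal. We also maintain a greedy forest packing of the internal edges with $k\lceil\log_2M\rceil$ forests. Edges become external by three rules.
\begin{description}[noitemsep]
\item[Rule 1.] An edge between different parts of the expander decomposition becomes external at once. So every cluster is a $\phi$-expander.
\item[Rule 2.] Given a cut of a cluster with fewer than $k$ edges, make its edges external.
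\item[Rule 3.] Given a small set $S$ in a $k$-edge-connected cluster $C$ such that neither $S$ nor $V(H_C)\setminus S$ is light, make the internal edges leaving $\supp(S)$ external.
\end{description}
Call a cluster \emph{large} if its volume exceeds $2k\tau$. In large clusters we find cuts for Rule~2 with a standard local flow (compare~\cite{OZ14}).

\begin{lemma}\label{lem:flow}
Let $x$ be a node of a large cluster $C$. There is a search that runs in time polynomial in $k\tau$ and returns either nothing or a cut of $C$ with fewer than $k$ edges. It returns a cut whenever $x$ lies in a set of volume at most $\tau$ with fewer than $k$ edges of $C$ leaving it.
\end{lemma}

\begin{proof}
Try to send $k(\tau+1)$ units of flow from $x$, where each edge has capacity $\tau+1$ and each node can absorb as much as its degree in $C$. Augment one unit at a time, and stop each search at the first node that is not full. Full nodes have total degree at most $k(\tau+1)$, which bounds the time. If a set as in the statement exists, at most $\tau+(k-1)(\tau+1)$ units can be sent, so the attempt fails. When it fails, the set $A$ reachable from $x$ in the residual graph satisfies $\vol(A)+(\tau+1)\,\partial_CA<k(\tau+1)$. So $\partial_CA<k$, and $A\ne C$ because $C$ is large.
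\end{proof}

\begin{algo}[Maintaining the Clusters]\label{alg:clusters}
Every touched node is put into two queues. At the start of the phase, and after a whole batch has been applied, repeat the following until both queues are empty. Pick a node $x$ from the first queue if possible, and otherwise from the second. Let $C$ be its cluster.
\begin{enumerate}[noitemsep]
\item If $x$ is from the first queue, run Lemma~\ref{lem:flow} if $C$ is large, and compute a minimum cut of $C$ otherwise. Apply Rule~2 if possible.
\item If $x$ is from the second queue, run Lemma~\ref{lem:local} from $x$ if $C$ is large, and Lemma~\ref{lem:static} on $C$ otherwise. Apply Rule~3 to a listed set if possible.
\item If no rule was applied, remove $x$ from the queue it was picked from.
\end{enumerate}
\end{algo}

\subsection{Correctness}

We show that (i) holds whenever the first queue is empty. This also justifies the use of Lemmas~\ref{lem:static} and~\ref{lem:local} in Step~2. Suppose that a cluster $C$ has a cut with fewer than $k$ edges. If $C$ is not large, consider the node of $C$ that was touched last. When it left the first queue, $C$ was already in its present state, so Rule~2 would have been applied. If $C$ is large, expansion gives a side $A$ of the cut with volume at most $k/\phi\le\tau$. Consider the node of $A$ that was touched last. When it left the first queue, $A$ had its present edges and lay in a cluster containing $C$, which was large. So Lemma~\ref{lem:flow} would have returned a cut. Both cases are contradictions.

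Now suppose that both queues are empty, and let $S$ be small in $C$. If $C$ is not large, the same argument shows that Rule~3 does not apply to $S$. So $S$ or its complement is light, and (ii) holds.

Let $C$ be large. At most $D$ edges of $C$ leave $\supp(S)$, so $\supp(S)$ or $C\setminus\supp(S)$ has volume at most $D/\phi$. The crossed nodes have total degree at most $D$. Hence one of $S$ and its complement has a support of volume at most $2D/\phi\le\tau$. Let $S_1$ be a component of that side, and consider the node of $\supp(S_1)$ that was touched last. When this node left the second queue, Lemma~\ref{lem:local} listed the signature of $S_1$. The complement of $S_1$ was not light, as the cluster had volume more than $2\tau$. Since Rule~3 was not applied, $S_1$ is light. This proves (ii).

\subsection{Bounding the number of external edges}

Let $s_0\le\phi M$ count the inserted edges, and let $s_i$ count the edges made external by Rule~$i$. Then $s_1\le g\phi M$. Consider the potentials
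\[
\Psi=\sum_C(\ext(C)-\lmin)^+,\qquad\Phi=\sum_C(\mu(C)-10D/\phi)^+,
\]
where the sums are over clusters. Initially $\Psi=0$ and $\Phi\le2M$. Neither grows when an edge is deleted or when a cluster is replaced by its connected components. A new external edge raises $\Psi$ by at most $2$ and $\Phi$ by at most $2/\phi$.

Suppose that Rule~2 cuts $j<\lmin/4$ edges. As $Q$ is $\lmin$-edge-connected, both sides then have $\ext\ge\lmin$. So $\Psi$ falls by at least $\lmin-2j\ge2j$. Hence $s_2\le s_0+s_1+s_3$.

Suppose that Rule~3 is applied to $S$, and let $A=\supp(S)$. Then $\mu(A)>\tau$. The support of the complement of $S$ consists of $C\setminus A$ and the crossed nodes, so $\mu(C\setminus A)>\tau-D/\phi=19D/\phi$. At most $D$ edges are cut, which raises the total of $\mu$ by at most $2D/\phi$. So $\Phi$ falls by at least $8D/\phi$. Hence $8s_3\le2\phi M+2(s_0+s_1+s_2)$.

Substituting the first inequality into the second gives $4s_3\le2\phi M+4(s_0+s_1)$. Thus $s_0+s_1+s_2+s_3=O(g\phi M)$.

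\subsection{Running time analysis}

We keep the clusters in a dynamic connectivity structure~\cite{HLT01}, and store a name and the values of $\vol$ and $\ext$ for each. When a cluster splits, the side with fewer nodes gets a new name. Each node is thus renamed $O(\log M)$ times. There are $O(M)$ touches. Each iteration of Algorithm~\ref{alg:clusters} either removes a node from a queue or makes an edge external, and it takes at most $\Gamma$ time. The expander decomposition and the packing take at most $M\Gamma$ time in total. This completes the proof of Theorem~\ref{thm:clusters}.

\section{The Contracted Network}\label{sec:contract}

In this section, we turn the cluster decomposition into a smaller network and count the cuts that are lost. The input is a dynamic network as in Section~\ref{sec:clusters}, now with any number of operations.

\begin{theorem}[One Level]\label{thm:level}
There are $\Delta'=\Delta^{O(\alpha^2)}$ and $\rho=g^{O(1)}\Delta^{O(\alpha^2)}$ for which one can deterministically maintain a $\Delta'$-network on a contraction $H'$ of $H$, and a polynomial $\ell(y)$, with the following properties.
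\begin{enumerate}[label=(\alph*),noitemsep]
\item The quotient $Q'$ of the new network has at most $\min\{M,\rho\phi M\}$ edges.
\item If $Q$ has more than $\tau$ edges, then $\ell(y)=\sum_{S\in\mathcal L}y^{\partial S}$ for a set $\mathcal L$ of distinct cuts of $H$ of size at most $c$. No member of $\mathcal L$ is a cut of $H'$. Every bond of $H$ of size at most $c$ is in $\mathcal L$ or is a bond of $H'$.
\item For $U$ operations on the input, the new network undergoes at most $\rho(U+\phi M)$ operations, and the total time is $(M+U)\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Regions, blocks and cores}

A \emph{terminal} is a node with an external edge. The \emph{region} $Y_x$ of a node $x$ is the union of the supports of all patches whose support contains $x$. It may be empty. Note that $z\in Y_x$ if and only if $x\in Y_z$. Let $K=21D\kappa$.

\begin{lemma}\label{lem:region}
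For every node $x$, we have $\vol(Y_x)\le\kappa\tau$, and the number of internal edges leaving $Y_x$ plus $\ext(Y_x)$ is at most $K$. At most $2K^2$ terminals $t$ satisfy $Y_t\cap Y_x\ne\emptyset$.
\end{lemma}

\begin{proof}
The support of a patch has volume at most $\tau$, at most $D$ internal edges leaving it, and $\ext\le20D$. By Lemma~\ref{lem:cover}, $Y_x$ is a union of at most $\kappa$ such supports. This proves the first two claims, and shows that each region contains at most $K$ terminals.

Let $t\notin Y_x$ be a terminal whose region meets $Y_x$. Some patch has a support that contains $t$ and meets $Y_x$. This support is connected, so it contains the inner end $z$ of an internal edge leaving $Y_x$, and then $t\in Y_z$. There are at most $K$ choices for $z$ and at most $K$ terminals in each $Y_z$.
\end{proof}

Fix an order on the nodes. For a terminal $t$, let $P_t$ be the set of nodes $z$ such that $t$ is the first terminal in $Y_z$. Equivalently, $P_t$ is $Y_t$ without the regions of earlier terminals. Split $Q[P_t]$ repeatedly along cuts with fewer than $k$ edges, until all parts are $k$-edge-connected. The parts are the \emph{blocks} of $t$. The \emph{core} of a cluster consists of its nodes $z$ such that $Y_z$ contains no terminal. The blocks and the nonempty cores partition the nodes.

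\begin{definition}[Contracted Network]
The graph $H'$ is obtained from $H$ by contracting all vertices of each nonempty core into one vertex. The nodes of the new network are these vertices and the blocks.
\end{definition}

\subsection{Correctness}

\begin{lemma}\label{lem:blocks}
The blocks of one terminal have total degree at most $\Delta':=4K^3$ in $Q'$.
\end{lemma}

\begin{proof}
An edge leaving $P_t$ leaves $Y_t$, or it leaves the region of an earlier terminal that meets $Y_t$. By Lemma~\ref{lem:region}, the number $d$ of such edges is at most $2K^3$. If $Q[P_t]$ is split $j\ge1$ times, the total degree of the blocks is at most $d+j\lmin/2$. It is also at least $(j+1)\lmin$, because $Q$ is $\lmin$-edge-connected. So $j\lmin/2\le d$, and the total degree is at most $2d$.
\end{proof}

Each block induces a $k$-edge-connected subgraph of $H$, and contraction preserves $\lmin$-edge-connectivity. So we have defined a $\Delta'$-network. Every edge of $Q'$ is external or leaves a block, and there are $O(g\phi M)$ terminals. This proves (a).

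A vertex set \emph{splits} a core if it contains some but not all of its vertices. The cuts of $H'$ are the cuts of $H$ that split no core, and a bond of $H$ that splits no core is a bond of $H'$. Let $\mathcal L$ be the set of patches that have no terminal in their support and split the core of their cluster.

\begin{proof}[Proof of (b)]
No external edge leaves a member of $\mathcal L$, so it is a cut of $H$ of size at most $c$. It is not a cut of $H'$. If both sides of a cut were in $\mathcal L$, then $Q$ would have no external edges and volume at most $2\tau$. So if $Q$ has more than $\tau$ edges, the members of $\mathcal L$ are distinct as cuts.

Let $S$ be a bond of $H$ of size at most $c$ that splits the core of a cluster $C$. Then $S\cap V(H_C)$ is small in $C$. By Theorem~\ref{thm:clusters}(ii), after exchanging the sides of the bond if necessary, all components of $S\cap V(H_C)$ are patches. One of them, $S_1$, meets a node $z$ of the core. Its support lies in $Y_z$ and so contains no terminal. Therefore no edge of $H$ joins $S_1$ to $S\setminus S_1$. As $H[S]$ is connected, $S=S_1\in\mathcal L$.
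\end{proof}

\subsection{Bounding the recourse}

A batch that would take the current phase beyond $\phi M$ operations starts a new phase, in which we rebuild everything. There are at most $1+U/(\phi M)$ phases. It is therefore enough to show that a phase makes at most $\rho\phi M$ operations on the new network and takes $M\Gamma$ time. Building the new network, and deleting it at the end of the phase, take $O(g\phi M\Delta')$ operations.

Consider one batch. We compare the \emph{old} state before it with the \emph{new} state after Algorithm~\ref{alg:clusters} has finished, and call a node touched if it was touched in between. Whether a signature belongs to a patch depends only on the nodes of its support, their tables, and their incident edges. This has the following consequence.
\begin{quote}
($*$) If $z$ is untouched and neither its old nor its new region contains a touched node, then $z$ has the same patches, the same region, and the same terminals in its region in both states.
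\end{quote}
Call $t$ \emph{affected} if, in one of the two states, $t$ is a terminal and $Y_t$ meets $Y_x$ for a touched node $x$. By Lemma~\ref{lem:region}, at most $4K^2$ nodes are affected per touched node.

\begin{lemma}\label{lem:unaffected}
If $t$ is not affected, then $P_t$ is the same in both states and contains no touched node. Here $P_t=\emptyset$ if $t$ is not a terminal.
\end{lemma}

\begin{proof}
Suppose that $z\in P_t$ in one state. In that state $Y_t$ contains $t$ and $z$. It contains no touched node $x$, since $x$ would lie in $Y_t\cap Y_x$. So $t$ is a terminal in both states, and the same reasoning shows that $Y_t$ contains no touched node in the other state either. By ($*$), $Y_t$ is unchanged. If $Y_z$ contained a touched node $x$ in some state, then $z\in Y_t\cap Y_x$ in that state, which is excluded. So ($*$) applies to $z$, and $z\in P_t$ in both states.
\end{proof}

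We rebuild the blocks of the affected terminals and keep all other blocks and their tables. The node of $Q'$ for a core carries the name of its cluster. An edge of $Q'$ whose endpoint changes is deleted and reinserted; at an unchanged endpoint it keeps its port. Every edge that appears in $Q'$, disappears from it, or changes an endpoint is of one of three kinds.
\begin{enumerate}[noitemsep]
\item It was inserted, deleted, or made external in this batch.
\item It is external in both states. Then one of its ends was renamed, or lies in $P_t$ in some state for an affected $t$. The latter accounts for at most $2K$ edges per affected terminal.
\item It is internal in both states. Then it leaves a block in some state. Either it leaves a block of an affected terminal, or it joins an unchanged block to a core whose cluster name changed. In the latter case the terminal of that block was renamed too.
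\end{enumerate}
After its start, a phase has $O(g\phi M)$ touches, external edges and terminals, and each node is renamed $O(\log M)$ times. A touch costs $O(K^2\Delta')$ operations. A renaming of a terminal costs $O(\Delta')$ operations, plus a constant for each of its external edges. The node of a core is created or deleted only in a cluster with a touched node. Altogether there are at most $\rho\phi M$ operations, for $\rho=g^{O(1)}K^5$.

\subsection{Running time analysis}

We store all regions, and a list of the core nodes of each cluster. One call to Lemma~\ref{lem:local} lists the patches at a node and gives its region, which has at most $\kappa\tau+1$ nodes. Let $Z$ consist of the touched nodes and their old and new regions. By ($*$), only nodes of $Z$ can change their region or their membership in a core. We recompute these. The affected terminals are found by scanning the old and new regions of the nodes in $Z$. Their blocks are computed with any polynomial-time minimum cut algorithm. A block has at most $\kappa\tau+K$ edges of $Q$ inside it, and Lemma~\ref{lem:static} gives its table.

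It remains to maintain $\ell$. For each core node $z$ we store the generating polynomial of the patches whose support has no terminal and has $z$ as its first core node. It can change only if $z\in Z$ or $Y_z$ meets $Z$, and then we recompute it. The sum of these polynomials counts $\mathcal L$, together with the terminal-free patches that contain a whole nonempty core. For each cluster we store and subtract the polynomial of the latter patches. They are listed by one call to Lemma~\ref{lem:local} from any core node. We repeat this call for each cluster that has a touched node; the other clusters are unchanged.

All this takes $g^{O(1)}(\kappa\tau)^{O(\alpha)}\Delta^{O(\alpha^2)}$ time per touch, which is within $\Gamma$. A phase thus takes $M\Gamma$ time. The factor $1/\phi$ in the number of phases is absorbed by $\Gamma$. This proves (c), and with it Theorem~\ref{thm:level}.

\section{The Hierarchy}\label{sec:hierarchy}

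In this section, we prove Theorem~\ref{thm:count}. Let $1/\phi=\lceil m^{1/h}\rceil$ and $M_0=\phi^{-h}$, so that $m\le M_0\le2^hm\le m^2$. The network on level $0$ is $H_0=H$ with every vertex as its own node, and $\Delta_0=c$. For $0\le i<h$, Theorem~\ref{thm:level} applied to level $i$ maintains a polynomial $\ell_i$ and the $\Delta_{i+1}$-network on $H_{i+1}$. The operations caused by one batch on level $i$ form one batch on level $i+1$.

Since $\Delta_{i+1}=\Delta_i^{O(\alpha^2)}$, all $\Delta_i$ are at most $c^{\alpha^{O(h)}}$. So one value $\rho=g^{O(1)}c^{\alpha^{O(h)}}$ works for all levels. The quotient $Q_i$ on level $i$ has at most $M_i$ edges, where $M_{i+1}=\min\{M_i,\rho\phi M_i\}$. We have $M_i\ge\phi^iM_0$, so $\phi M_i\ge1$ for $i<h$, as required. Also $M_h\le\rho^h$.

\begin{algo}[Reporting the Counts]
After each batch, let $i^*$ be the first level $i<h$ on which $Q_i$ has at most $\tau$ edges, for the value of $\tau$ on that level. If there is none, let $i^*=h$. Use Lemma~\ref{lem:static} on $Q_{i^*}$ to compute the generating polynomial of all cuts of $H_{i^*}$ of size at most $c$. Add $\ell_0+\dots+\ell_{i^*-1}$, and report the coefficients.
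\end{algo}

\paragraph{Correctness.} Every counted object is a cut of $H$, and it is counted with its size in $H$. By Theorem~\ref{thm:level}(b), a cut counted on level $i$ is counted once there, and it is not a cut on any later level. A bond of size at most $c$ remains a bond from level to level until it is counted, on level $i^*$ at the latest.

\paragraph{Running time.} Let $U_i$ be the number of operations on level $i$. Theorem~\ref{thm:level} gives $U_{i+1}+M_{i+1}\le2\rho(U_i+M_i)$. So all levels together take at most $h(2\rho)^h(M_0+U)\,\Gamma$ time, where $\Gamma=m^{O(\alpha/h)}(gc)^{\alpha^{O(h)}}$ is the largest value over the levels. The quotient $Q_{i^*}$ has at most $\max\{\tau,\rho^h\}$ edges, so reporting takes $m^{O(\alpha/h)}(gc)^{\alpha^{O(h)}}$ time per batch. This proves Theorem~\ref{thm:count}.\qed

\section{The Dynamic Algorithm}\label{sec:dynamic}

In this section, we prove Theorem~\ref{thm:main}. We may increase $L$ so that $L\ge5\ln n$. Let $\alpha\ge36$ be an integer, to be chosen at the end, and put
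\[
\eps_0=\eps/10,\qquad\theta=\theta(\alpha,\eps_0),\qquad W=40\alpha L,\qquad\xi=\eps_0/W,\qquad R=\lceil C\xi^{-2}\ln n\rceil,
\]
where $C$ is a large constant. Let $\tilde w_e=\min\{w_e,W\}$.

\begin{algo}[Dynamic Unreliability]\label{alg:main}
We maintain the following objects.
\begin{enumerate}[noitemsep]
\item $\lceil C\theta^{-1}\eps^{-2}\ln n\rceil$ independent samples of the surviving graph, each in a dynamic connectivity structure.
\item A multigraph $H$, also in a dynamic connectivity structure. It has $\lfloor R\tilde w_e\rfloor$ copies of each edge $e$, and one more copy with probability $R\tilde w_e-\lfloor R\tilde w_e\rfloor$.
\item For each $i\ge0$ with $2^i\le3RL$, an instance of Theorem~\ref{thm:count} for $H$ with $\lmin=2^i$, $c=4\alpha2^i$ and $h=\alpha^2$. The updates to $H$ are buffered for each instance.
\end{enumerate}
An inserted edge is sampled with fresh randomness, and a deleted edge is removed everywhere. After each update we proceed as follows.
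\begin{enumerate}[noitemsep]
\item If the fraction of disconnected samples is at least $\theta/2$, or if $H$ is disconnected, output this fraction.
\item Otherwise, for $i=0,1,\dots$, give instance $i$ its buffered updates as one batch, or create it if it does not exist yet. Stop at the first instance that reports $a_j>0$ for some $j<2^{i+1}$. The least such $j$ is the size $\lambda_H$ of the minimum cut of $H$.
\item If no instance does so, or if $\lambda_H>3RL$, output $0$. Otherwise output $\sum_ja_je^{-j/R}$ for the instance at which we stopped.
\end{enumerate}
\end{algo}

Instance $i$ receives a batch only when $H$ is known to be $2^i$-edge-connected, so the assumption of Theorem~\ref{thm:count} always holds. This way of delaying updates is from~\cite{EHL26}.

\subsection{Correctness}

Fix a point in time. As the adversary is oblivious, the samples and $H$ are distributed as if they had been drawn for the current graph. By Chernoff bounds, the following holds with high probability. If $u\ge\theta/4$, the fraction of disconnected samples is within a factor $1\pm\eps$ of $u$. If $u<\theta/4$, the fraction is below $\theta/2$. So if the fraction is at least $\theta/2$, the output is correct.

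Otherwise $u<\theta$, and $\lambda\ge1$ by~\eqref{eq:coarse}. The minimum cut $\tilde\lambda$ for the weights $\tilde w$ satisfies $\min\{\lambda,W\}\le\tilde\lambda\le\lambda$. By Theorem~\ref{thm:sampling}, with high probability every cut $S$ has size in $H$ within a factor $1\pm\xi$ of $R\tilde w(S)$. In particular, $H$ is connected.

If the algorithm outputs $0$, then $\lambda_H>3RL$. Hence $\lambda\ge2L$, and~\eqref{eq:coarse} gives $u\le2n^4e^{-2L}\le e^{-L}$.

In the remaining case $\tilde\lambda\le4L<W$, so $\lambda=\tilde\lambda$. The instance we use has $2\alpha\lambda_H<c\le4\alpha\lambda_H$. Every cut with $w(S)\le\alpha\lambda$ therefore has size at most $c$ in $H$. Conversely, a cut of size at most $c$ in $H$ has $\tilde w(S)\le8\alpha\lambda<W$. For such a cut $w(S)=\tilde w(S)$, and $|\partial_HS/R-w(S)|\le\xi W=\eps_0$. Let $A$ be the sum of $e^{-\partial_HS/R}$ over all cuts of size at most $c$ in $H$. By Theorem~\ref{thm:fewcuts},
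\[
e^{-\eps_0}(1-\eps_0)u\le e^{-\eps_0}z(\alpha\lambda)\le A\le e^{\eps_0}z(8\alpha\lambda)\le e^{\eps_0}(1+\eps_0)u .
\]
If a cut of $H$ is not a bond, its edge set is the disjoint union of the edge sets of two smaller cuts, and these determine it. So such cuts contribute at most $A^2$ to $A$. By Theorem~\ref{thm:count}, the output lies between $A-A^2$ and $A$. As $A\le2\theta\le\eps_0$, the output is within a factor $1\pm\eps$ of $u$.

\subsection{Running time analysis}

The samples cost $\tilde O(\theta^{-1}\eps^{-2})=\tilde O\big(n^{6/\sqrt\alpha}(\alpha/\eps)^{O(\alpha^2)}\big)$ time per update. An edge of $G$ has at most $RW+1$ copies in $H$. Both $RW$ and the values of $c$ are at most $(\alpha L/\eps)^{O(1)}$, and there are $O(\log(RL))$ instances. As the bound on the number of edges of $H$ we use $\max\{m(RW+1),2^h\}$, where we may assume $m\le n^2$. By Theorem~\ref{thm:count}, the total time is $O((m+U)t)$ with
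\[
t=n^{O(1/\sqrt\alpha)}\,(gL/\eps)^{\alpha^{O(\alpha^2)}},\qquad g=(nL/\eps)^{o(1)},
\]
where the constants in $O(\cdot)$ are absolute. Given $\gamma$, a sufficiently large constant $\alpha$ makes this $O(n^\gamma(L/\eps)^{C_\gamma})$. If $L/\eps=n^{o(1)}$, then $gL/\eps=n^{o(1)}$, and letting $\alpha$ tend to infinity slowly enough gives $t=n^{o(1)}$. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}\small

\bibitem{BFLPST16} H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and D.~M. Thilikos. (Meta) kernelization. \emph{J. ACM}, 2016.

\bibitem{CHLP24} R.~Cen, W.~He, J.~Li, and D.~Panigrahi. Beyond the quadratic time barrier for network unreliability. \emph{SODA}, 2024.

\bibitem{CLP25} R.~Cen, J.~Li, and D.~Panigrahi. Network unreliability in almost-linear time. \emph{STOC}, 2025.

\bibitem{CCHPP16} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.}, 2016.

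\bibitem{ES81} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 1981.

\bibitem{EHL25} A.~El-Hayek, M.~Henzinger, and J.~Li. Fully dynamic approximate minimum cut in subpolynomial time per operation. \emph{SODA}, 2025.

\bibitem{EHL26} A.~El-Hayek, M.~Henzinger, and J.~Li. Deterministic and exact fully-dynamic minimum cut of superpolylogarithmic size in subpolynomial time. \emph{SODA}, 2026. arXiv:2512.13105.

\bibitem{EHLZ26} A.~El-Hayek, M.~Henzinger, D.~R. Lolck, and D.~W. Zheng. Fully dynamic exact minimum cut in graphs with low edge connectivity. arXiv:2612.37916, 2026.

\bibitem{EGL91} T.~Elperin, I.~Gertsbakh, and M.~Lomonosov. Estimation of network reliability using graph evolution models. \emph{IEEE Trans. Reliability}, 1991.

\bibitem{GRST21} G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan. The expander hierarchy and its applications to dynamic graph algorithms. \emph{SODA}, 2021.

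\bibitem{HS18} D.~G. Harris and A.~Srinivasan. Improved bounds and algorithms for graph cuts and network reliability. \emph{Random Structures Algorithms}, 2018.

\bibitem{HLRW24} M.~Henzinger, J.~Li, S.~Rao, and D.~Wang. Deterministic near-linear time minimum cut in weighted graphs. \emph{SODA}, 2024.

\bibitem{HLT01} J.~Holm, K.~de~Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 2001.

\bibitem{HKPW23} Y.~Hua, R.~Kyng, M.~Probst Gutenberg, and Z.~Wu. Maintaining expander decompositions via sparse cuts. \emph{SODA}, 2023. arXiv:2204.02519.

\bibitem{JS21} W.~Jin and X.~Sun. Fully dynamic $s$-$t$ edge connectivity in subpolynomial time. \emph{FOCS}, 2021.

\bibitem{JST24} W.~Jin, X.~Sun, and M.~Thorup. Fully dynamic min-cut of superconstant size in subpolynomial time. \emph{SODA}, 2024.

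\bibitem{Kar99a} D.~R. Karger. A randomized fully polynomial time approximation scheme for the all-terminal network reliability problem. \emph{SIAM J. Comput.}, 1999.

\bibitem{Kar99b} D.~R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.}, 1999.

\bibitem{Kar00} D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 2000.

\bibitem{Kar20} D.~R. Karger. A phase transition and a quadratic time unbiased estimator for network reliability. \emph{STOC}, 2020.

\bibitem{KS96} D.~R. Karger and C.~Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 1996.

\bibitem{Mar06} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.}, 2006.

\bibitem{NS23} C.~Nalam and T.~Saranurak. Maximal $k$-edge-connected subgraphs in weighted graphs via local random contraction. \emph{SODA}, 2023.

\bibitem{NW61} C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 1961.

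\bibitem{OZ14} L.~Orecchia and Z.~A. Zhu. Flow-based algorithms for local graph clustering. \emph{SODA}, 2014.

\bibitem{PB83} J.~S. Provan and M.~O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J. Comput.}, 1983.

\bibitem{Tho07} M.~Thorup. Fully-dynamic min-cut. \emph{Combinatorica}, 2007.

\bibitem{TK00} M.~Thorup and D.~R. Karger. Dynamic graph algorithms with applications. \emph{SWAT}, 2000.

\bibitem{Tut61} W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 1961.

\end{thebibliography}

\end{document}
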